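\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\title{Disjoint colorings of planar graphs from five colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every planar graph has a coloring from any correspondence cover with five colors per vertex, and three pairwise
disjoint colorings from any cover with six. We prove that five colors do not guarantee three disjoint colorings,
even for planar graphs of treewidth three, and that deciding whether a given planar instance has them is NP-complete.
In contrast, every graph of treewidth three has five disjoint colorings from any assignment of lists of size five.
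\end{abstract}

\section{Introduction}

When a coloring represents a schedule, one schedule rarely suits all the participants. A fair remedy is to
alternate between several schedules so that nobody receives the same slot twice. We study how many such
colorings a planar graph must have.

Let $L$ assign a list of $k$ colors to each vertex of a graph $G$. Two $L$-colorings are \emph{disjoint} if they
differ at every vertex, and a \emph{packing} consists of $k$ pairwise disjoint $L$-colorings. Packings were introduced by
Cambie, Cames van Batenburg, Davies and Kang~\cite{packing}, who also considered them in the correspondence setting of
Dvo\v{r}\'ak and Postle~\cite{dp}. A \emph{$k$-cover} of $G$ gives each vertex the colors $1,\ldots,k$, and each edge $uv$ a
matching (not necessarily perfect) between the colors of $u$ and those of $v$. A \emph{coloring} of the cover selects a color at each vertex
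so that no two selected colors are matched. Disjointness and packings are defined as before. List assignments are a special case of covers.
The \emph{list} (\emph{correspondence}) \emph{packing number} of $G$ is the least $k$ such that every assignment of lists of size $k$
(every $k$-cover) has a packing.

Packing is a strong form of flexibility. Following Dvo\v{r}\'ak, Norin and Postle~\cite{requests}, $G$ with $L$ is
\emph{weighted $\eps$-flexible} if for any nonnegative weights on the pairs $(v,c)$ with $c\in L(v)$, some $L$-coloring collects at least an
$\eps$ fraction of the total weight. A packing gives this with $\eps=1/k$, which is the largest possible value.
Dvo\v{r}\'ak, Masa\v{r}\'ik, Mus\'ilek and Pangr\'ac~\cite{trfree} proved that triangle-free planar graphs with lists of size four
are weighted $\eps$-flexible for an absolute constant $\eps>0$. Recently, Cambie, Cames van Batenburg and Zhu~\cite{arb} showed that every $4$-cover
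of such a graph has a packing. Thus, for triangle-free planar graphs, packing requires no more colors than coloring does.

Much less is known when triangles are allowed. Thomassen's proof of $5$-choosability~\cite{thomassen} shows that
every $5$-cover of a planar graph has a coloring (see~\cite{dp}). The following results concern disjoint colorings.
\begin{itemize}
\item Planar graphs have correspondence packing number at most $8$~\cite{disjoint,arb,csr}, and $d$-degenerate graphs have correspondence
packing number at most $2d$~\cite{packing}.
\item Every $6$-cover of a $K_5$-minor-free graph has three pairwise disjoint colorings, as proved by Cames van Batenburg, Cranston and Kardo\v{s}~\cite{cck}.
\item The same authors found a $5$-cover of a $K_5$-minor-free graph without three pairwise disjoint colorings. Their graph is $K_{3,t}$ with $t$ large, which is not planar.
\item The paper~\cite{arb} announces forthcoming work presenting a planar graph with correspondence packing number $6$. In particular, some $5$-cover of this graph does not have
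five pairwise disjoint colorings.
\end{itemize}
This leaves the following questions.

\begin{problem}\label{prob}
Let $G$ be a planar graph.
\begin{itemize}
\item[(a)] How many pairwise disjoint colorings must a $5$-cover of $G$ have?
\item[(b)] Does every assignment of lists of size five to $G$ have a packing?
\item[(c)] Does every $6$-cover of $G$ have a packing?
\end{itemize}
\end{problem}

Our main result is that the answer to part (a) is at most two.

\begin{theorem}\label{thm-main}
There exist a planar graph of treewidth three and a $5$-cover of this graph that does not have three pairwise disjoint colorings.
\end{theorem}

Hence, the theorem of~\cite{cck} is optimal already for planar graphs: the least $k$ such that every $k$-cover of every planar graph has three
pairwise disjoint colorings is exactly six. Theorem~\ref{thm-main} also gives the announced lower bound on the correspondence packing number,
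for which we claim no priority. For planar graphs of treewidth at most three, the answer to (a) is exactly two, since
$5$-covers of $3$-degenerate graphs always have two disjoint colorings~\cite{cck}.

Once one counterexample is available, recognizing the counterexamples turns out to be hard.

\begin{corollary}\label{cor-np}
It is NP-complete to decide whether a given $5$-cover of a planar graph has three pairwise disjoint colorings.
\end{corollary}

One might hope to answer (b) in the negative by translating our example into lists. We show that this cannot be done
without increasing the treewidth.

\begin{theorem}\label{thm-list}
Every graph of treewidth at most three has a packing from every assignment of lists of size five.
\end{theorem}

So for planar graphs of treewidth at most three, the list packing number is at most five, while the largest correspondence packing number is six.
We have not been able to solve Problem~\ref{prob} in full. Parts (b) and (c) remain open, and so does the
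question from~\cite{cck} whether two disjoint colorings always exist in (a).

The local obstruction that we start from, a vertex whose three neighbors form a Latin square of order three, is the one used in~\cite{cck}; see also~\cite{packing}.
There, one such vertex is added for each way of coloring three fixed vertices. In the plane, three vertices have at most two common neighbors,
and this is not possible. We instead nest the obstructions, so that a single triangular face excludes more and more colorings of its boundary.

\section{States and gadgets}

A \emph{state} is a sequence of three distinct elements of $\{1,\ldots,5\}$. We write states as words, such as $425$, and we let $X_i$ denote the color in
\emph{position} $i$ of a state $X$. A \emph{triple coloring} of a $5$-cover assigns a state to each vertex so that for each $i\in\{1,2,3\}$, the colors in position $i$
form a coloring of the cover. Triple colorings are the same as ordered triples of pairwise disjoint colorings. An edge is \emph{straight} if its
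matching joins each color to itself. The ends of a straight edge must receive states that differ in all three positions.

A \emph{gadget} is a graph with a $5$-cover and with three pairwise non-adjacent \emph{terminals} $x$, $y$, $z$, subject to the following condition:
after adding the triangle $xyz$, the graph has treewidth at most three and has a plane drawing in which $xyz$ bounds the outer face.
The gadget \emph{blocks} a triple $(X,Y,Z)$ of states if no triple coloring gives $x$, $y$, $z$ the states $X$, $Y$, $Z$, respectively.

To \emph{insert} a gadget into a triangular face of a plane graph, we draw it inside the face and identify its terminals with the vertices of the face.
Any order of the terminals is possible, since the drawing may be reflected. Insertion preserves planarity. It also preserves having treewidth at most three, being a clique-sum.
In particular, we obtain a gadget by joining a new vertex $v$ to three terminals $x$, $y$, $z$ and inserting gadgets into some of the faces $xyv$, $xzv$, $yzv$
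of the complete graph on $\{x,y,z,v\}$. The edges among $x$, $y$, $z$ serve only to describe the faces and are not part of the resulting gadget.

A set $\cS$ of states is \emph{blockable} if for some states $X$ and $Y$, a single gadget blocks $(X,Y,Z)$ for all $Z\in\cS$.
The empty set is blockable, and so is any subset of a blockable set.

\begin{lemma}\label{lemma-sym}
Let $\cS$ be blockable. For all states $X$ and $Y$, some gadget blocks $(X,Y,Z)$ for all $Z\in\cS$. Moreover, the image of $\cS$ under any permutation
of the colors and any permutation of the positions is blockable.
\end{lemma}
\begin{proof}
We may rename the colors at each terminal separately, adjusting the incident matchings accordingly. Any state can be mapped to any other by a permutation of the colors.
This gives the first claim and the claim about permuting the colors. Permuting the positions at all vertices simultaneously maps triple colorings to triple colorings,
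which gives the claim about positions.
\end{proof}

Suppose that a vertex is joined by straight edges to vertices with states $231$ and $312$. Then its state $V$ satisfies $V_i\in\{i,4,5\}$ for $i=1,2,3$.
Let $\Lambda$ be the set of the $13$ states with this property. For a state $Z$, let $N(Z)$ consist of the states in $\Lambda$ that differ from $Z$ in all three positions.
The following table lists $\Lambda$ and the sets $N(Z)$ for $Z\in\Lambda$.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
Z & N(Z) & Z & N(Z)\\ \hline
123 & \emptyset & 453 & 124,\ 125,\ 145,\ 524\\
423,\ 523 & 145,\ 154 & 543 & 124,\ 125,\ 154,\ 425\\
143,\ 153 & 425,\ 524 & 145 & 423,\ 523,\ 453,\ 524\\
124,\ 125 & 453,\ 543 & 154 & 423,\ 523,\ 543,\ 425\\
 & & 425 & 143,\ 153,\ 543,\ 154\\
 & & 524 & 143,\ 153,\ 453,\ 145
\end{array}
\]
The entry $N(123)=\emptyset$ is the Latin square obstruction mentioned in the introduction.

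A \emph{box} is a set of pairs of states of the form $\{Z\}\times\cS$ or $\cS\times\{V\}$, where $\cS$ is blockable. The next lemma is our tool for enlarging blockable sets.

\begin{lemma}\label{lemma-step}
Let $\cA$ be a blockable set, and let $R_1$ and $R_2$ be boxes. Suppose that $\cS$ is a set of states such that $(Z,V)\in R_1\cup R_2$ for all
$Z\in\cS$ and $V\in N(Z)\setminus\cA$. Then $\cS$ is blockable.
\end{lemma}
\begin{proof}
Let $X=231$ and $Y=312$. Join a vertex $v$ to the terminals $x$, $y$, $z$ by straight edges. Into the face $xyv$, insert a gadget that blocks $(X,Y,V)$ for all $V\in\cA$.
Into $xzv$, insert a gadget that blocks $(X,Z,V)$ for all $(Z,V)\in R_1$. Such a gadget exists by Lemma~\ref{lemma-sym}, since one of the two coordinates is constant on $R_1$
and the other ranges over a blockable set. Similarly, into $yzv$ insert a gadget that blocks $(Y,Z,V)$ for all $(Z,V)\in R_2$.

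Suppose that a triple coloring gives $x$, $y$, $z$, $v$ the states $X$, $Y$, $Z$, $V$. The straight edges imply $V\in N(Z)$, and the inserted gadgets imply $V\notin\cA$ and
$(Z,V)\notin R_1\cup R_2$. Therefore $Z\notin\cS$.
\end{proof}

\section{Graphs of treewidth three}

We first find blockable sets large enough to prove Theorem~\ref{thm-main} and Corollary~\ref{cor-np}. The proof of Theorem~\ref{thm-list}, which is independent of the rest,
is given in Section~\ref{sec-lists}.

\subsection{Blockable sets}

A \emph{corner} is a set of three states $\{A,B,C\}$ such that $B$ and $C$ arise from $A$ by writing the same color, not occurring in $A$, into two different positions.
For example, $\{423,523,453\}$ is a corner with $A=423$ and the new color $5$. Let
\[
\Lambda_3=\{V\in\Lambda:V_3=3\}=\{123,423,523,143,153,453,543\}.
\]

\begin{lemma}\label{lemma-blockable}
The following sets are blockable:
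\begin{itemize}
\item[(i)] any single state,
\item[(ii)] any two states that agree in two positions,
\item[(iii)] any corner,
\item[(iv)] $\{145,154\}$,
\item[(v)] $\{124,125,145,154\}$, and
\item[(vi)] $\Lambda_3$.
\end{itemize}
\end{lemma}
\begin{proof}
In each case we apply Lemma~\ref{lemma-step}, reading the sets $N(Z)$ from the table, and then Lemma~\ref{lemma-sym}.

(i) Since $N(123)=\emptyset$, the set $\{123\}$ is blockable; take $\cA=R_1=R_2=\emptyset$. Every state is an image of $123$.

(ii) Using (i), take
\[
\cA=\{145\},\qquad R_1=\{423\}\times\{154\},\qquad R_2=\{523\}\times\{154\}.
\]
This shows that $\{423,523\}$ is blockable. Any two distinct states that agree in two positions form an image of this set.

(iii) Using (ii), take
\[
\cA=\{125,145\},\qquad R_1=\{423,523\}\times\{154\},\qquad R_2=\{453\}\times\{124,524\}.
\]
We have $N(423)\setminus\cA=N(523)\setminus\cA=\{154\}$ and $N(453)\setminus\cA=\{124,524\}$. Hence $\{423,523,453\}$ is blockable, and every corner is an image of this one.

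(iv) The set $\{125,145,425\}$ is a corner with $A=125$. Take
\[
\cA=\{125,145,425\},\qquad R_1=\{453\}\times\{124,524\},\qquad R_2=\{543\}\times\{124,154\}.
\]
We have $N(453)\setminus\cA=\{124,524\}$ and $N(543)\setminus\cA=\{124,154\}$, so $\{453,543\}$ is blockable. Exchanging the positions $1$ and $3$ as well as
the colors $1$ and $3$ maps this set to $\{154,145\}$.

(v) The sets $\{124,125,524\}$ and $\{124,125,425\}$ are corners with $A=124$ and $A=125$, respectively. Take $\cA=\{145,154\}$ and
\[
R_1=\{453\}\times\{124,125,524\},\qquad R_2=\{543\}\times\{124,125,425\}.
\]
We have $N(423)=N(523)=\cA$, while $N(453)\setminus\cA$ and $N(543)\setminus\cA$ are the two corners. Thus $\{423,523,453,543\}$ is blockable.
The exchange used in (iv) maps it to $\{124,125,154,145\}$.

(vi) The sets $\{143,153,453\}$ and $\{143,153,543\}$ are corners with $A=153$ and $A=143$, respectively. Take $\cA=\{124,125,145,154\}$ and
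\[
R_1=\{143,153,453\}\times\{524\},\qquad R_2=\{143,153,543\}\times\{425\}.
\]
The set $N(Z)\setminus\cA$ is empty for $Z\in\{123,423,523\}$, equals $\{425,524\}$ for $Z\in\{143,153\}$, equals $\{524\}$ for $Z=453$, and equals $\{425\}$ for $Z=543$.
Therefore $\Lambda_3$ is blockable.
\end{proof}

We need one more gadget, which blocks two triples that share only their first state.

\begin{lemma}\label{lemma-double}
For every state $X$, some gadget blocks both $(X,145,524)$ and $(X,425,154)$.
\end{lemma}
\begin{proof}
Rename the colors at the first terminal so that $X$ becomes $123$. At the second terminal, rename the colors $1,2,3,4,5$ to $2,4,5,3,1$, and at the third, rename them to
$4,1,5,2,3$. Our task becomes to block
\[
(123,231,312)\qquad\text{and}\qquad(123,341,432).
\]
Join a vertex $v$ to the terminals $x$, $y$, $z$ by straight edges. This blocks the first triple, since $N(123)=\emptyset$.
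For the second triple, the state $V$ of $v$ must satisfy $V_1\in\{2,5\}$, $V_2\in\{1,5\}$ and $V_3\in\{4,5\}$. Thus either $V=215$, or $V$ belongs to the corner $\{214,254,514\}$.
By Lemmas~\ref{lemma-sym} and~\ref{lemma-blockable}, we can insert into $xyv$ a gadget that blocks $(123,341,V)$ for all $V$ in this corner, and into $xzv$ a gadget that blocks $(123,432,215)$.
The result blocks both triples.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For states $X$ and $Y$, we define a plane graph $G_{X,Y}$ with a $5$-cover as follows. Start with the complete graph on $\{x,y,z,z'\}$.
The edge $xy$ has the empty matching, and the edge $zz'$ is straight. The matchings on $xz$ and $xz'$ are given by a permutation taking $X$ to $231$,
and those on $yz$ and $yz'$ by a permutation taking $Y$ to $312$. Now fill the four faces:
\begin{itemize}
\item into each of $xyz$ and $xyz'$, insert a gadget that blocks $(X,Y,Z)$ for all $Z\in\Lambda_3$;
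\item into $xzz'$, insert the gadget of Lemma~\ref{lemma-double} for the state $X$, with terminals $x$, $z$, $z'$ in this order; and
\item into $yzz'$, insert the gadget of Lemma~\ref{lemma-double} for the state $Y$, with terminals $y$, $z'$, $z$ in this order.
\end{itemize}

Suppose that a triple coloring of $G_{X,Y}$ gives $x$, $y$, $z$, $z'$ the states $X$, $Y$, $Z$, $Z'$. The edges incident with $x$ and $y$ force $Z,Z'\in\Lambda$.
By the first two gadgets, both $Z$ and $Z'$ belong to
\[
\Lambda\setminus\Lambda_3=\{124,125,145,154,425,524\}.
\]
Since $zz'$ is straight, $Z'\in N(Z)$. By the table, $(Z,Z')$ is one of
\[
(145,524),\qquad(425,154),\qquad(524,145),\qquad(154,425).
\]
The gadget in $xzz'$ excludes the first two pairs, and the gadget in $yzz'$ excludes the last two. Hence, no triple coloring of $G_{X,Y}$ gives $x$ the state $X$ and $y$ the state $Y$.

Let $G$ be obtained from the graphs $G_{X,Y}$, over all $60^2$ pairs of states, by identifying their edges $xy$. Gluing along an edge preserves planarity and does not increase
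the treewidth, so $G$ is planar and has treewidth three. A triple coloring of $G$ would give $x$ and $y$ some states $X$ and $Y$, which is impossible in $G_{X,Y}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-np}]
The problem belongs to NP. Take the cover from Theorem~\ref{thm-main} and delete matched pairs one at a time, stopping as soon as a triple coloring exists.
This happens at the latest when all matchings are empty. Let the last deleted pair contain the color $a$ of a vertex $u$.
Every triple coloring of the resulting cover violates the deleted constraint, and so the state of $u$ contains $a$.
Rename the colors at $u$ so that some triple coloring gives $u$ the state $123$. Then $a\in\{1,2,3\}$. By permuting the positions, all six states with the colors $1$, $2$, $3$ occur at $u$.

Take three copies of this graph and its cover, rename the colors at $u$ by the three cyclic permutations of $\{1,2,3\}$, and identify the copies of $u$.
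We obtain a fixed planar graph $F$ with a $5$-cover in which the states that occur at $u$ are exactly the six states with the colors $1$, $2$, $3$.

Given a planar graph $H$, make all its edges straight and attach a copy of $F$ to each vertex, identifying this vertex with $u$. The first position of any triple coloring of the resulting planar graph
gives a proper $3$-coloring of $H$. Conversely, a proper $3$-coloring of $H$ together with its two cyclic shifts is a triple coloring of $H$, and it extends to all copies of $F$.
The claim follows, as $3$-colorability of planar graphs is NP-complete~\cite{gjs}.
\end{proof}

\subsection{List assignments}\label{sec-lists}

The preceding arguments depend on renaming the colors at each terminal separately. With lists this is not possible, and the Latin square obstruction is visible on the triangle itself.
We show that it can always be avoided.

Let $L$ be an assignment of lists of size five and let $[5]=\{1,\ldots,5\}$ be the set of positions. We view a packing as a family of bijections
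$\varphi_u:[5]\to L(u)$ such that $\varphi_u(i)\neq\varphi_w(i)$ for every edge $uw$ and every $i\in[5]$. The vertex $u$ \emph{uses} the pairs $(i,\varphi_u(i))$.
A packing is \emph{good} if there is no triangle $abd$ and set $R$ of three positions with $\varphi_a(R)=\varphi_b(R)=\varphi_d(R)$.

\begin{lemma}\label{lemma-extend}
Let $v$ be a vertex of a graph $G$ whose neighborhood $K$ is a clique of size at most three. Every good packing of $G-v$ extends to a good packing of $G$.
\end{lemma}
\begin{proof}
A pair in $[5]\times L(v)$ is \emph{free} if no vertex of $K$ uses it. A bijection $\psi:[5]\to L(v)$ is \emph{admissible} if all the pairs $(i,\psi(i))$ are free.

We first show that an admissible bijection exists. Otherwise, Hall's theorem gives $R\subseteq[5]$ and $C\subseteq L(v)$ with $|R|+|C|=6$ such that no pair in $R\times C$ is free.
Each position and each color lies in at most three pairs that are not free, and hence $|R|=|C|=3$. Each vertex of $K$ uses at most three of the nine pairs in $R\times C$.
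Consequently, $|K|=3$ and $\varphi_u(R)=C$ for all $u\in K$. This contradicts the goodness of the packing.

Let $\psi$ be admissible. We can set $\varphi_v=\psi$ unless there are distinct $a,b\in K$ and a set $R$ of three positions such that
\[
\psi(R)=\varphi_a(R)=\varphi_b(R).
\]
Suppose this is the case, and denote this set of colors by $C$. The bijections $\psi$, $\varphi_a$ and $\varphi_b$ pairwise disagree in every position, so together they cover all nine pairs in $R\times C$.
Let $d$ be the third vertex of $K$, if it exists. Since $\varphi_d$ disagrees with each of these three bijections in every position,
\begin{itemize}
\item[(\dag)] $d$ uses no pair in $R\times C$.
\end{itemize}
Choose $j\in[5]\setminus R$ and note that $\psi(j)\notin C$. For $i\in R$, neither $a$ nor $b$ uses $(i,\psi(j))$ or $(j,\psi(i))$. The vertex $d$ uses at most one pair
with the color $\psi(j)$ and at most one pair with the position $j$. As $|R|=3$, there is $i\in R$ for which both $(i,\psi(j))$ and $(j,\psi(i))$ are free.
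Let $\psi'$ arise from $\psi$ by exchanging the values at $i$ and $j$. Then $\psi'$ is admissible and $\psi'(R)\neq C$.

We claim that setting $\varphi_v=\psi'$ gives a good packing. If not, then there are a set $R'$ of three positions and two vertices of $K$ whose bijections both map $R'$ to $C'=\psi'(R')$.
Note that $R\cap R'\neq\emptyset$.

Suppose first that these two vertices are $a$ and $b$. Then $R'\neq R$, since $\psi'(R)\neq C$. Both $\varphi_a$ and $\varphi_b$ map $R\cap R'$ onto $C\cap C'$ and $R\setminus R'$ onto $C\setminus C'$.
One of $R\cap R'$ and $R\setminus R'$ consists of a single position, and $\varphi_a$ and $\varphi_b$ agree in this position. This is a contradiction, since $a$ and $b$ are adjacent.

By symmetry, we can therefore assume that the two vertices are $a$ and $d$. Let $t=|R\cap R'|$. As $\varphi_a(R\cap R')=C\cap C'$, we also have $|C\cap C'|=t$.
By (\dag), the vertex $d$ uses the colors of $C\cap C'$ in positions belonging to $R'\setminus R$. Hence $t\le 3-t$, and so $t=1$. Let $R\cap R'=\{r\}$. Then $R\cup R'=[5]$,
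$C\cup C'=L(v)$, and $C\cap C'=\{\varphi_a(r)\}$. It follows that
\[
\psi'(R\setminus\{r\})=L(v)\setminus C'=C\setminus\{\varphi_a(r)\}.
\]
Since $\psi'(i)\notin C$, this implies $i=r$. Thus $\psi$ agrees with $\psi'$ on $R\setminus\{r\}$, and $\psi(R)=C$ gives $\psi(r)=\varphi_a(r)$. This contradicts the admissibility of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-list}]
A graph of treewidth at most three is a spanning subgraph of a chordal graph with no clique of size five, and it suffices to find a packing of the latter.
This chordal graph can be built from the empty graph by repeatedly adding a vertex whose neighborhood is a clique of size at most three.
By Lemma~\ref{lemma-extend}, each graph in this sequence has a good packing.
\end{proof}

\end{document}
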